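\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\E{{\mathbb E}}
\def\Sp{{\mathbb S}}
\def\eps{\varepsilon}
\def\BB{{\bf B}}
\def\KK{{\bf K}}
\def\QQ{{\bf Q}}
\def\PP{{\bf S}}
\def\TT{{\bf T}}
\def\XX{{\bf X}}
\def\SO{{\rm SO}}
\def\inter{{\rm int}\,}
\def\kkk{\null\hfill $\Box$\smallskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proof}{{\noindent\bf Proof:\ \ }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}

\title{Turning a convex body inside another}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, in every dimension $d\ge 3$, two convex bodies such that the first can be placed in the second in every orientation, yet cannot be turned upside down in it. This gives a negative answer to a question of Croft in dimension $3$, the only dimension left open by the work of Janzer. The inner body can be a smooth body of revolution, and both bodies can be arbitrarily close to a ball. In a second example, all but an arbitrarily small proportion of the orientations allow no turning other than spinning about one fixed direction. On the other hand, we prove that in dimension $3$ the answer is positive whenever the inner body is a polytope. Both the negative and the positive results grow out of the criteria for translative containment that D.~Bezdek and K.~Bezdek used to study shortest billiard trajectories.
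\end{abstract}

\section{Introduction}

Kakeya's needle problem has two formulations: one may ask for a set that contains a unit segment of every direction, or for a set in which the segment can actually be turned around. Whether the two requirements agree for convex sets is a question going back to P\'al \cite{P}. The aim of this paper is to decide it in three-dimensional space, with an arbitrary convex body in the role of the needle.

A {\it convex body} of the Euclidean space $\E^d$ is a compact convex set having interior points. We write $e_1,\dots,e_d$ for the standard basis, $p_i$ for the coordinates of a point $p$, and $\BB$ and $\Sp^{d-1}$ for the unit ball and the unit sphere centered at the origin $o$. Let $\PP$ be a compact convex set and let $\KK$ be a convex body. A {\it position} of $\PP$ in $\KK$ is a pair $(\rho,c)\in\SO(d)\times\E^d$ with $\rho\PP+c\subset\KK$, and $\rho$ is its {\it orientation}. Following \cite{ABC}, we call $\KK$ a {\it keyhole} for $\PP$ if every $\rho\in\SO(d)$ is the orientation of some position. A {\it motion} of $\PP$ in $\KK$ is a continuous path $(\rho(t),c(t))$, $0\le t\le 1$, of positions. Croft (see \cite{J}) asked the following.

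\medskip
{\it If $\KK$ is a keyhole for $\PP$, can any two positions of $\PP$ in $\KK$ be joined by a motion?}
\medskip

In the plane the answer is yes. Bae, Cabello, Cheong, Choi, Stehn and Yoon \cite{BCC} proved, generalizing a conjecture of P\'al, that a convex figure can be turned through $360^\circ$ in each of its keyholes. Janzer \cite{J} showed that in the plane the position can even be chosen as a continuous function of the orientation, and that this stronger property fails for a segment in $\E^3$. He also proved that the answer to the question above is yes for segments in every dimension, and no for general bodies when $d\ge 4$. This left the case $d=3$, which as far as we know has remained open. Our first theorem settles it.

\begin{theorem}\label{one}
Let $d\ge 3$ and $\eps>0$, and let $F\subset[-1,1]$ be closed and nowhere dense. There are a convex body $\PP$ of revolution about the $e_1$-axis, with $C^\infty$ boundary of positive curvature, and a keyhole $\KK$ for $\PP$ with $C^1$ boundary, both within Hausdorff distance $\eps$ of $\BB$, with the following property. Along every motion of $\PP$ in $\KK$, the function $\ip{\rho(t)e_1}{e_1}$ either is constant or takes no value in $F$.
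\end{theorem}

Already for $F=\{1\}$ we get a body which, once placed with its axis in the direction $e_1$, cannot be tilted at all, let alone turned upside down. Together with \cite{J}, this shows that among the dimensions $d\ge2$ Croft's question has a positive answer only for $d=2$. If $F$ is a fine finite net, then no motion changes the angle between the axis and $e_1$ by more than a prescribed small amount. So the obstruction is not confined to a few exceptional orientations. Giving up the rotational symmetry, we can restrict most orientations even further.

\begin{theorem}\label{two}
Let $d\ge 3$ and $\eps>0$. There are a convex body $\PP$ with $C^\infty$ boundary, a keyhole $\KK$ for $\PP$, and a set $\Omega\subset\SO(d)$ of normalized Haar measure greater than $1-\eps$, such that along every motion with $\rho(0)\in\Omega$ all the rotations $\rho(t)\rho(0)^{-1}$ fix $e_1$.
\end{theorem}

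Our method comes from the theory of billiards. Continuing \cite{BC}, D.~Bezdek and K.~Bezdek \cite{BB} described the shortest billiard trajectories of a convex body as the shortest closed polygons that cannot be translated into its interior. They used two tests for this property. By the first (\cite[Lemma~2.1]{BB}, a consequence of Helly's theorem), a finite set can be translated into a convex set of $\E^d$ provided that any $d+1$ of its points can. By the second (\cite[Lemma~2.2]{BB}), failure to fit is always witnessed by finitely many supporting halfspaces whose intersection lies between two parallel hyperplanes.

For Theorems~\ref{one} and~\ref{two} we use the second test in reverse: we prescribe the witnesses, and then define $\KK$ as their intersection. Each witness is a thin triangular prism, with two walls slightly inclined so that a tightly fitting body is driven towards one end. Infinitely many of them force the translation vector to oscillate. Forced oscillation is also the principle behind the counterexamples of \cite{J}; what is new here is a mechanism that produces it on whole surfaces of orientations in three dimensions.

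The first test leads to a result in the opposite direction. It extends the three-dimensional case of Janzer's theorem on segments to all polytopes.

\begin{theorem}\label{three}
Let $\PP\subset\E^3$ be a convex polytope with at least three vertices (a polygon is allowed), and let $\KK$ be any keyhole for $\PP$. Then any two positions of $\PP$ in $\KK$ can be joined by a motion.
\end{theorem}

The proof of Theorem~\ref{three} uses the dimension in an essential way, and we make no claim about polytopes in $\E^d$ for $d\ge4$.

\section{Proof of Theorem~\ref{one}}

We begin with a single prism. For $0<\theta<\pi/2$, $\eta>0$ and $\sigma\in\{-1,1\}$, put $w^\pm=e_1\cos\theta\pm e_2\sin\theta$ and
$$\TT(\theta,\eta,\sigma)=\{p\in\E^d\ |\ p_1\ge-1,\ \ \ip{p}{w^\pm}-\sigma\eta p_3\le 1+16\eta\ \hbox{ for both signs}\}.$$
For $\eta=0$ these three halfspaces would form a witness in the sense of \cite[Lemma~2.2]{BB}. For $\eta>0$ they give a bound on the third coordinate.

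\begin{lemma}\label{prism}
Let $\XX\subset2\BB$ be a convex body whose support function on $\Sp^{d-1}$ is $1+g$, and put $G^\pm=g(w^\pm)+g(-e_1)\cos\theta$.

\smallskip\noindent
(i) If $\XX+c\subset\TT(\theta,\eta,\sigma)$, then $\sigma c_3\ge (G^++G^-)/(2\eta)-18$.

\smallskip\noindent
(ii) If $\sigma z\ge\max\{G^+,G^-\}/\eta-14$, then $\XX+g(-e_1)e_1+ze_3\subset\TT(\theta,\eta,\sigma)$.
\end{lemma}

\proof
The set $\XX+c$ lies in the halfspace $p_1\ge-1$ exactly when $c_1\ge g(-e_1)$. Since $|p_3|\le2$ on $\XX$, the maximum of $\ip{p}{w^\pm}-\sigma\eta p_3$ on $\XX+c$ differs by at most $2\eta$ from
$$1+g(w^\pm)+c_1\cos\theta\pm c_2\sin\theta-\sigma\eta c_3 .$$
Averaging over the two signs gives (i). Substituting $c=g(-e_1)e_1+ze_3$ gives (ii).
\kkk

The next lemma contains the construction. It says that the position can be pushed up or down, at will, along any suitably separated sequence of subspheres.

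\begin{lemma}\label{main}
Let $d\ge3$. For $j=1,2,\dots$ let $a_j\in\Sp^{d-1}$, $0<|\ell_j|<1$, $r_j>0$ and $\sigma_j\in\{-1,1\}$ be given, and put
$$\Sigma_j=\{w\in\Sp^{d-1}\ |\ \ip{w}{a_j}=\ell_j\},\qquad
Z_j=\{w\in\Sp^{d-1}\ |\ |\ip{w}{a_j}-\ell_j|\le r_j\}.$$
Suppose that the belts $Z_1,-Z_1,Z_2,-Z_2,\dots$ are pairwise disjoint. Then there are a convex body $\PP$ with $C^\infty$ boundary of positive curvature and a keyhole $\KK$ for $\PP$ such that every position $(\rho,c)$ with $\rho^{-1}e_1\in\Sigma_j$ satisfies $\sigma_jc_3\ge1$. If $a_j=e_1$ for all $j$, then $\PP$ is a body of revolution about the $e_1$-axis.
\end{lemma}

\proof
Note that $r_j<|\ell_j|$, because $Z_j$ and $-Z_j$ are disjoint. Fix $0<\kappa<1$ so small that for every $f\in C^\infty(\Sp^{d-1})$ with $\|f\|_{C^2}\le\kappa$, the function $1+f$ is the support function of a convex body with $C^\infty$ boundary of positive curvature (see \cite[Section~2.5]{S}).

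By induction on $j$ we choose $\theta_j$, $\delta_j$, $\varphi_j$ and $\eta_j$, in this order. First take $\theta_j$ and $\delta_j$ with
\begin{equation}\label{theta}
0<2\theta_j\le\min\{1/5,\ r_j/2,\ \delta_1,\dots,\delta_{j-1}\},
\end{equation}
\begin{equation}\label{delta}
0<3\delta_j<\min\Big\{\frac{r_j}{2},\ \frac{|\ell_j|}{2}\sin\theta_j\Big(\tan\theta_j-\tan\frac{\theta_j}{2}\Big)\Big\}.
\end{equation}
Next let $\varphi_j$ be a $C^\infty$ function on the real line that vanishes outside the two disjoint intervals $|x+\ell_j|\le\delta_j$ and $|x-\ell_j|\le3\delta_j$. On the first interval we require
$$0\le\varphi_j\le1,\qquad \varphi_j(-\ell_j)=1,$$
and on the second one
$$-2\le\varphi_j\le0,\qquad \varphi_j(x)=-2\ \hbox{ for }\ |x-\ell_j|\le2\delta_j .$$
Thus $\varphi_j$ has a narrow peak at $-\ell_j$ and a wider and deeper trough at $\ell_j$. Finally, put $f_j(w)=20\eta_j\varphi_j(\ip{w}{a_j})$, where $\eta_j>0$ is so small that
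\begin{equation}\label{eta}
\|f_j\|_{C^{j+1}}\le2^{-j}\kappa,\qquad\hbox{and}\qquad \eta_j\le\eta_{j-1}/5\ \hbox{ if }j>1 .
\end{equation}
The function $f_j$ is supported in $Z_j\cup(-Z_j)$. The sum $f=\sum_jf_j$ is of class $C^\infty$, and $\|f\|_{C^2}\le\kappa$. Let $\PP\subset2\BB$ be the convex body with support function $1+f$. If $a_j=e_1$ for all $j$, it is a body of revolution. Define
$$\KK=[-10,10]^d\cap\bigcap_{j=1}^\infty\Big(\TT(\theta_j,\eta_j,\sigma_j)\cap\TT(2\theta_j,\eta_j,\sigma_j)\Big).$$

\begin{sublemma}\label{estimate}
Let $v,w\in\Sp^{d-1}$ with $|v-w|\le2\theta_j$, and let $19/20\le\lambda\le1$. Then $G=f(w)+\lambda f(-v)$ is at most $20\eta_j$. If $v\notin Z_j\cup(-Z_j)$, then $G\le8\eta_j$.
\end{sublemma}

\proof
Write $G=\sum_iG_i$ with $G_i=f_i(w)+\lambda f_i(-v)$.

Let $i<j$. Then $|v-w|\le\delta_i$ by (\ref{theta}). If one of $f_i(w)$ and $f_i(-v)$ is positive, then the corresponding scalar product with $a_i$ is within $\delta_i$ of $-\ell_i$. The other scalar product is then within $2\delta_i$ of $\ell_i$, so the other value is $-40\eta_i$. Hence $G_i\le0$ in every case.

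The functions $f_i$ with $i>j$ have disjoint supports, so by (\ref{eta}) their sum is at most $20\eta_{j+1}\le4\eta_j$ everywhere. It follows that $\sum_{i>j}G_i\le8\eta_j$. Thus $G\le8\eta_j$ whenever $G_j\le0$.

Suppose that $G_j>0$. Then one of the points $w$ and $-v$ has scalar product with $a_j$ within $\delta_j$ of $-\ell_j$. Since $\delta_j+2\theta_j\le r_j$, that point lies in $-Z_j$ and the other lies in $Z_j$, where $f_j\le0$. So $v\in Z_j\cup(-Z_j)$, all $G_i$ with $i\ne j$ vanish, and $G=G_j\le20\eta_j$. This proves Sublemma~\ref{estimate}.
\kkk

Now fix $\rho\in\SO(d)$ and put $v=\rho^{-1}e_1$ and $v'=\rho^{-1}e_2$. We apply Lemma~\ref{prism} to $\XX=\rho\PP$ and $\theta\in\{\theta_j,2\theta_j\}$. Here
$$G^\pm=f(u^\pm)+f(-v)\cos\theta,\qquad u^\pm=v\cos\theta\pm v'\sin\theta,$$
with $|u^\pm-v|\le2\theta_j$ and $\cos\theta\ge19/20$.

First we show that $\KK$ is a keyhole. Put $z=6\sigma_j$ if $v\in Z_j\cup(-Z_j)$, which happens for at most one $j$, and put $z=0$ if there is no such $j$. By Sublemma~\ref{estimate}, the hypothesis of Lemma~\ref{prism}(ii) holds for every $j$. Indeed, it asks for at most $\sigma_jz\ge6$ if $v\in Z_j\cup(-Z_j)$, and for at most $\sigma_jz\ge-6$ otherwise. Hence $\rho\PP+f(-v)e_1+ze_3$ lies in all the sets $\TT$ in the definition of $\KK$. It also lies in the cube, and so it lies in $\KK$. In particular, $\KK$ is a convex body.

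Second, suppose that $v\in\Sigma_j$, and put $x=\ip{v'}{a_j}$. Then $f(-v)=20\eta_j$ and
$$|\ip{u^\pm}{a_j}-\ell_j|=\sin\theta\,\Big|\pm x-\ell_j\tan\frac\theta2\Big|\ \ge\ \sin\theta_j\,\Big||x|-|\ell_j|\tan\frac\theta2\Big| .$$
The number $|x|$ differs from one of $|\ell_j|\tan(\theta_j/2)$ and $|\ell_j|\tan\theta_j$ by at least half of their difference. So by (\ref{delta}), for one of the two values of $\theta$ the right-hand side exceeds $3\delta_j$. As $u^\pm\in Z_j$, for this $\theta$ we have $f(u^+)=f(u^-)=0$, and therefore $G^\pm=20\eta_j\cos\theta\ge19\eta_j$. Lemma~\ref{prism}(i) now gives $\sigma_jc_3\ge1$ for every position $(\rho,c)$. The proof of Lemma~\ref{main} is complete.
\kkk

\begin{lemma}\label{barrier}
Let $\PP$ and $\KK$ be as in Lemma~\ref{main}. For a motion of $\PP$ in $\KK$, put $v(t)=\rho(t)^{-1}e_1$. Then there is no monotone infinite sequence $t_1,t_2,\dots$ in $[0,1]$ such that $v(t_k)\in\Sigma_{j_k}$ and the signs $\sigma_{j_k}$ alternate.
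\end{lemma}

\proof
Such a sequence converges, while the numbers $c_3(t_k)$ are alternately at least $1$ and at most $-1$. This contradicts the continuity of $c$.
\kkk

We can now prove Theorem~\ref{one}. Enlarging $F$, we may assume that $F=-F$ and $0,1\in F$. Call the components of $[-1,1]\setminus F$ {\it gaps}. In each gap $(\alpha,\beta)\subset(0,1)$ choose a strictly increasing sequence $x_k$, indexed by all integers, that tends to $\alpha$ as $k\to-\infty$ and to $\beta$ as $k\to\infty$. Surround its terms by pairwise disjoint closed intervals lying in the gap and centered at these terms.

Let $\ell_1,\ell_2,\dots$ enumerate the numbers $(-1)^kx_k$ obtained from all these gaps. To the number $(-1)^kx_k$ assign the sign $(-1)^{\lfloor k/2\rfloor}$ as $\sigma_j$, and half the length of the interval around $x_k$ as $r_j$. With $a_j=e_1$ for all $j$, the hypotheses of Lemma~\ref{main} are satisfied. Moreover, each endpoint of each gap, positive or negative, is the limit of a monotone sequence of numbers $\ell_j$ from that gap whose signs $\sigma_j$ alternate.

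Take $\PP$ and $\KK$ from Lemma~\ref{main}, and consider a motion. Suppose that the function $y(t)=\ip{\rho(t)e_1}{e_1}=\ip{v(t)}{e_1}$ is not constant and takes a value in $F$. Its range is a nondegenerate compact interval meeting the nowhere dense set $F$. So the range contains a point of some gap together with an endpoint of that gap. Between two times at which $y$ takes these two values, repeated use of the intermediate value theorem produces a sequence of times excluded by Lemma~\ref{barrier}. This contradiction proves the assertion about motions.

Finally, for $R>0$ let $\PP'=(\PP+R\BB)/(1+R)$ and $\KK'=(\KK+R\BB)/(1+R)$. Comparing support functions, we see that $\rho\PP+c\subset\KK$ if and only if $\rho\PP'+c/(1+R)\subset\KK'$. So $\KK'$ is a keyhole for $\PP'$, and the same paths of orientations occur in motions as before. The body $\PP'$ is again a body of revolution with $C^\infty$ boundary of positive curvature, $\KK'$ has $C^1$ boundary, and both tend to $\BB$ as $R\to\infty$. This proves Theorem~\ref{one}.

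\section{Proof of Theorem~\ref{two}}

We apply Lemma~\ref{main} to a nested system of small subspheres. Let $\mu$ be the normalized measure on $\Sp^{d-1}$. We define centrally symmetric sets $E_0\supset E_1\supset\cdots$, each a finite union of disjoint open caps, starting with the union $E_0$ of two opposite open hemispheres.

Let $n\ge1$. By Vitali's covering theorem, there is a finite centrally symmetric family of pairwise disjoint open caps in $E_{n-1}$, of angular radii less than $1/n$, that covers $E_{n-1}$ up to measure less than $2^{-n-1}\eps$. Shrink each of these caps $Q$ to a concentric open cap $Q^*$, by the same amount for $Q$ and $-Q$, so that the total loss of measure is less than $2^{-n-1}\eps$. Let $E_n$ be the union of the caps $Q^*$.

In each $Q$ choose a subsphere $\Sigma(Q)$ concentric with $Q$ and lying strictly between the boundaries of $Q^*$ and $Q$. Use different radii for $Q$ and $-Q$. Surround $\Sigma(Q)$ by a belt $Z(Q)\subset Q\setminus Q^*$, so thin that $Z(Q)$ and $-Z(-Q)$ are disjoint. Give this belt the sign $(-1)^n$.

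The belts of all generations and their antipodal images are pairwise disjoint, so Lemma~\ref{main} provides $\PP$ and $\KK$. The set $E=\bigcap_nE_n$ has $\mu(E)>1-\eps$. Hence $\Omega=\{\rho\in\SO(d)\ |\ \rho^{-1}e_1\in E\}$ has Haar measure greater than $1-\eps$.

Consider a motion with $\rho(0)\in\Omega$, and suppose that $v(t)=\rho(t)^{-1}e_1$ is not constant. For each $n$ let $Q_n$ be the cap of the $n$th generation with $v(0)\in Q_n^*$. For all large $n$ the path $v$ leaves $Q_n$, so there is a first time $t_n$ at which it meets $\Sigma(Q_n)$. Since $\Sigma(Q_{n+1})$ separates $v(0)$ from $\Sigma(Q_n)$, these times decrease. The corresponding signs alternate, which contradicts Lemma~\ref{barrier}. Thus $v$ is constant, that is, $\rho(t)\rho(0)^{-1}e_1=e_1$ for all $t$. This proves Theorem~\ref{two}.

\section{Proof of Theorem~\ref{three}}

We may assume that $\PP$ has diameter $1$ and contains $o$. A {\it diameter} of a congruent copy of $\PP$ will mean a segment of length $1$ joining two of its vertices. For $\rho\in\SO(3)$ put
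$$C(\rho)=\{c\in\E^3\ |\ \rho\PP+c\subset\KK\}.$$
This set is nonempty, compact and convex. Its interior consists of the vectors $c$ with $\rho\PP+c\subset\inter\KK$. For $\xi\in\E^3$ let $R_\xi$ denote the rotation through the angle $|\xi|$ about the vector $\xi$.

The following lemma says that a polytope that can slide in some direction gains room when it is tilted.

\begin{lemma}\label{tilt}
Let $n$ be a unit vector, and suppose that $c+[-\delta,\delta]n\subset C(\rho)$ for some $\delta>0$. Let $a$ be a unit vector that is perpendicular to $n$ and not parallel to any diameter of $\rho\PP$. Then for every $\gamma>0$ there is an $\eps>0$ such that $C(R_\xi\rho)$ has an interior point within distance $\gamma$ of $c$ whenever
\begin{equation}\label{cone}
\xi=\tau a+\zeta,\qquad 0<|\tau|<\eps,\qquad |\zeta|\le\eps|\tau| .
\end{equation}
\end{lemma}

\proof
Translating $\KK$, we may assume that $c=o$. Let $V$ be the vertex set of $\rho\PP$, and let $\Delta$ be the diameter of $\KK$. Then $V\subset\KK\subset\Delta\BB$. We call the plane $H=n^\perp$ and all lines and planes parallel to it {\it horizontal}. Let $\pi$ be the orthogonal projection onto $H$, and put $\QQ=\pi\KK$. Interiors of subsets of $H$ are taken relative to $H$. Fix $0<\lambda\le1/2$ with $6\lambda\Delta\le\delta$ and $3\lambda\Delta<\gamma$, and put
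$$M=I+\frac1\lambda(R_\xi-I).$$
In what follows $\xi$ satisfies (\ref{cone}), and the constants in $O(\cdot)$ do not depend on $\eps$ or $\xi$.

\begin{sublemma}\label{triples}
If $\eps$ is small enough, then for every set $T$ of three points of $V$, the set $\pi MT$ can be translated into $\inter\QQ$.
\end{sublemma}

\proof
There are finitely many triples, so we may fix $T$. Its points are not collinear. Since $\KK$ is a keyhole, $\QQ$ contains a translate of every congruent copy of $T$ in $H$, mirror images included, and of every unit segment in $H$. The convexity of $\QQ$ gives the following three facts.

\smallskip\noindent
(a) Every triangle in $H$ that is similar to the triangle $T$ with ratio less than $1$ can be translated into $\inter\QQ$.

\smallskip\noindent
(b) For every $\ell<1$ there is an $r>0$ such that the $r$-neighborhood in $H$ of any segment of length at most $\ell$ can be translated into $\inter\QQ$.

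\smallskip\noindent
(c) If an ordered triple $T_1$ can be translated into $\QQ$ and an ordered triple $T_2$ into $\inter\QQ$, then for $0<\alpha\le1$ the triple $(1-\alpha)T_1+\alpha T_2$, formed point by point, can be translated into $\inter\QQ$.
\smallskip

For a unit vector $e$, let $P_e$ be the orthogonal projection onto the line spanned by $e$.

{\it Case (A): the plane of $T$ is horizontal.} Put $\phi=\ip{\xi}{n}$, so that $|\phi|\le\eps|\tau|$. For a unit vector $e\in H$, the expansion
$$(R_\xi-I)e=\xi\times e+\tfrac12\,\xi\times(\xi\times e)+O(|\tau|^3)$$
gives
$$\pi Me=e+\frac{\phi}{\lambda}\,n\times e-\alpha(e-P_ae)+O(\eps\tau^2),\qquad \alpha=\frac{\tau^2}{2\lambda}.$$
Let $U$ be the rotation of $H$ through the angle $\phi/\lambda$. Then, on $H$,
$$\pi M=(1-\alpha)U+\alpha U\big(P_a+O(\eps)\big).$$
The set $P_aT$ lies in a segment of length less than $1$, because $a$ is not parallel to a diameter. For small $\eps$ the claim follows from (b) and (c).

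In the remaining cases the plane of $T$ is not horizontal. Let $e$ be a horizontal unit vector parallel to it. On vectors parallel to that plane we can write
\begin{equation}\label{proj}
\pi=(1-\alpha)\iota+\alpha P_e,\qquad 0<\alpha\le1,
\end{equation}
where $\iota$ is a linear isometry onto $H$ fixing $e$, and $\alpha$ now depends only on $T$.

{\it Case (B): $P_eT$ lies in a segment of length less than $1$.} By (\ref{proj}), (b) and (c), the set $\pi T$ can be translated into $\inter\QQ$. Since $M\to I$ as $\eps\to0$, the same is true of $\pi MT$ for small $\eps$.

{\it Case (C): $P_eT$ has diameter $1$.} Then $T=\{p,q,s\}$ with $q-p=e$, so $[p,q]$ is a horizontal diameter. By the choice of $a$, the vector $a\times e$ is a nonzero multiple of $n$. Put $b=(R_\xi-I)e=\tau\,a\times e+O(\eps|\tau|)$. Using $2\ip{b}{e}=-|b|^2$, we obtain
$$|\pi Me|^2=1+\frac{(1-\lambda)|b|^2-\ip{b}{n}^2}{\lambda^2}=1-\frac{\tau^2|a\times e|^2}{\lambda}+O(\eps\tau^2).$$
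This is less than $1$ for small $\eps$.

Place a congruent copy of the triangle $T$ in $H$ with $p$ at $\pi p$ and $q$ at $\pi q$. Together with its mirror image in the line of this side, it forms a kite. The angles of $T$ at $p$ and $q$ are acute, since $[p,q]$ is a longest side. So by (\ref{proj}) the point $\pi s$ lies in the interior of the kite. For small $\eps$, the point $\pi Ms$ therefore lies in the similar kite erected on the diagonal $[\pi Mp,\pi Mq]$. Hence $\pi MT$ is contained in a triangle similar to $T$ with ratio $|\pi Me|<1$, and (a) applies. This proves Sublemma~\ref{triples}.
\kkk

We now apply \cite[Lemma~2.1]{BB} to the convex set $\inter\QQ$ of the plane $H$. By Sublemma~\ref{triples}, there is a $y\in H$ with $\pi MV+y\subset\inter\QQ$. For each $p\in V$ choose $k_p\in\inter\KK$ with $\pi k_p=\pi Mp+y$. Then $Mp+y=k_p+\beta_pn$ for some real $\beta_p$. For small $\eps$ we have $|Mp|\le2\Delta$, and hence $|y|\le3\Delta$ and $|\beta_p|\le3\Delta$. Since $R_\xi=(1-\lambda)I+\lambda M$,
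$$R_\xi p+\lambda y=(1-\lambda)\Big(p+\frac{\lambda\beta_p}{1-\lambda}\,n\Big)+\lambda k_p .$$
The point in parentheses belongs to $\KK$, because $|\lambda\beta_p/(1-\lambda)|\le6\lambda\Delta\le\delta$. So $R_\xi p+\lambda y\in\inter\KK$ for all $p\in V$. Thus $\lambda y$ is an interior point of $C(R_\xi\rho)$, and $|\lambda y|<\gamma$. The proof of Lemma~\ref{tilt} is complete.
\kkk

We also need a fact from measure theory. By a {\it cone} we mean a set that has the form $\{(x',x_3)\in\E^2\times\E^1\ |\ |x_3|>L|x'|\}$, $L>0$, in suitable orthonormal coordinates.

\begin{lemma}\label{rays}
Let $N$ be a cone, and let $A\subset\E^3$ satisfy $A\cap(A+N)=\emptyset$. Then almost every $\omega\in\Sp^2$ has the following property: if $t_0>0$ and $t_0\omega\in A$, then $t\omega\in A+N$ for all $t\ne t_0$ sufficiently close to $t_0$.
\end{lemma}

\proof
Since $N$ is open, replacing $A$ by its closure changes neither the hypothesis nor the set $A+N$. So we may assume that $A$ is closed. In coordinates adapted to $N$, the set $A$ is the graph of an $L$-Lipschitz function over a closed set $A'\subset\E^2$. Extend this function to a Lipschitz function $\psi$ on $\E^2$.

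Call a point $x=(x',\psi(x'))\ne o$ of $A$ {\it good} if $x'$ is a density point of $A'$, the function $\psi$ is differentiable at $x'$, and the ray from $o$ through $x$ is not tangent to the graph of $\psi$ at $x$. The map $x'\mapsto x/|x|\in\Sp^2$ is locally Lipschitz where $x\ne o$. By the theorems of Lebesgue and Rademacher, the first two conditions fail only on a null set, and the image of this set is null. Where the ray is tangent, the Jacobian of the map vanishes, so the image of those points is null by the area formula (see \cite{EG} for these three results). Hence almost every ray from $o$ meets $A\setminus\{o\}$ in good points only.

Let $x=t_0\omega$ be good, and write $\omega=(\omega',\omega_3)$. By density, there are points $y'_h\in A'$ with $|x'+h\omega'-y'_h|=o(|h|)$ as $h\to0$. Then
$$x_3+h\omega_3-\psi(y'_h)=h\big(\omega_3-\ip{\nabla\psi(x')}{\omega'}\big)+o(|h|),$$
and the coefficient of $h$ is not zero. So $x+h\omega-(y'_h,\psi(y'_h))\in N$ for all small $h\ne0$, as required.
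\kkk

We return to the sets $C(\rho)$. Let $\rho(t)$ be a continuous path of orientations. We say that $C$ is {\it continuous at $t_0$} along this path if every open ball that meets $C(\rho(t_0))$ also meets $C(\rho(t))$ for all $t$ near $t_0$. As the set of all positions is compact, this is the same as continuity in the Hausdorff metric. If $C$ is continuous at every point of the path, then the point of $C(\rho(t))$ nearest to $o$ depends continuously on $t$, and we obtain a motion. Any two positions with the same orientation are joined by a translation, because $C(\rho)$ is convex. It is therefore enough to join any two orientations by finitely many paths along which $C$ is continuous.

Call $\rho$ {\it regular} if $C(\rho)$ is a single point or has interior points, and {\it singular} otherwise. At a regular orientation $C$ is continuous along every path. In the first case this follows from compactness. In the second case, each interior point of $C(\rho)$ belongs to $C(\rho')$ for all $\rho'$ near $\rho$.

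Let $\rho$ be singular. Choose a unit vector $n$ parallel to the affine hull of $C(\rho)$, and choose $a$ as in Lemma~\ref{tilt}. That lemma applies to every relative interior point $c$ of $C(\rho)$. It shows that $C$ is continuous at $t=0$ along the path $R_{ta}\rho$, and that $R_{ta}\rho$ is regular for small $t>0$. Thus every singular orientation can be joined to a regular one. The theorem now follows from the next lemma, since by that lemma any two regular orientations can be joined to a common third orientation.

\begin{lemma}\label{generic}
Let $\rho_0$ be regular. For almost every $\omega\in\Sp^2$, the map $C$ is continuous at every point of the path $R_{t\omega}\rho_0$, $0\le t<\pi$. Consequently, $\rho_0$ can be joined to almost every orientation.
\end{lemma}

\proof
Let $W$ be an open ball with rational center and radius, let $N$ be a cone with rational $L$ whose axis is spanned by a rational vector, and let $m$ be a positive integer. Denote by $D(W,N,m)$ the set of singular orientations $\rho$ such that $C(R_\xi\rho)$ has an interior point in $W$ whenever $\xi\in N$ and $|\xi|<1/m$. There are countably many such sets. If $\rho$ is singular and $W$ meets $C(\rho)$, then $W$ meets the relative interior of $C(\rho)$. So by Lemma~\ref{tilt}, $\rho\in D(W,N,m)$ for some $N$ and $m$.

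It therefore suffices to fix $D=D(W,N,m)$ and to prove the following for almost every $\omega$: if $0<t_0<\pi$ and $R_{t_0\omega}\rho_0\in D$, then $C(R_{t\omega}\rho_0)$ meets $W$ for all $t\ne t_0$ near $t_0$.

The map $\Phi(x)=R_x\rho_0$ is a diffeomorphism of the open ball $|x|<\pi$ onto an open subset of $\SO(3)$ of full measure. For nearby points $x$ and $y$ of this ball we can write $\Phi(y)=R_{\xi(x,y)}\Phi(x)$, where $\xi$ is smooth, $\xi(x,x)=o$, and the derivative of $\xi$ with respect to $y$ is invertible at $y=x$. Hence the ball is covered by countably many open sets $U$, each having a cone $N_U$ such that
\begin{equation}\label{chart}
x,y\in U,\ \ y-x\in N_U\quad\Longrightarrow\quad \xi(x,y)\in N,\ \ |\xi(x,y)|<1/m .
\end{equation}
Put $A=U\cap\Phi^{-1}(D)$. By (\ref{chart}) and the definition of $D$, for every $y\in U\cap(A+N_U)$ the set $C(\Phi(y))$ has an interior point in $W$. In particular, such a $\Phi(y)$ is regular, and so $A\cap(A+N_U)=\emptyset$. Applying Lemma~\ref{rays} to $A$ and $N_U$ for each of the sets $U$ gives the required statement. This proves Lemma~\ref{generic}, and with it Theorem~\ref{three}.
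\kkk

\begin{thebibliography}{99}

\bibitem{ABC}
H.-K. Ahn, S. W. Bae, O. Cheong, J. Gudmundsson, T. Tokuyama and A. Vigneron, A generalization of the convex Kakeya problem, {\it Algorithmica} {\bf 70} (2014), 152--170.

\bibitem{BCC}
S. W. Bae, S. Cabello, O. Cheong, Y. Choi, F. Stehn and S. D. Yoon, The reverse Kakeya problem, {\it Adv. Geom.} {\bf 21} (2021), 75--84.

\bibitem{BB}
D. Bezdek and K. Bezdek, Shortest billiard trajectories, {\it Geom. Dedicata} {\bf 141} (2009), 197--206; arXiv:1110.4324.

\bibitem{BC}
K. Bezdek and R. Connelly, Covering curves by translates of a convex set, {\it Amer. Math. Monthly} {\bf 96} (1989), 789--806.

\bibitem{EG}
L. C. Evans and R. F. Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem{J}
B. Janzer, Rotation inside convex Kakeya sets, {\it Discrete Comput. Geom.} (2024).

\bibitem{P}
J. P\'al, Ein Minimumproblem f\"ur Ovale, {\it Math. Ann.} {\bf 83} (1921), 311--319.

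\bibitem{S}
R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
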